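# A short proof of the Postle–Thomas structure theorem for hyperbolic families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postle and Thomas proved that a graph on a surface that satisfies a linear isoperimetric inequality in discs consists of narrow cylinders together with a part whose size is linear in the genus and the boundary length. We give a short proof that needs one hypothesis fewer and gives constants at least as good. We then deduce their main theorem on strongly hyperbolic families and their main coloring theorem. The only outside tools are textbook facts about surfaces.

## 1. The theorem

Surfaces are compact and may have boundary. The closed surface $\widehat\Sigma$ is obtained from $\Sigma$ by capping each boundary component with a disc. A cycle is *essential* if it is not null-homotopic.

An *embedded graph with rings* is a finite simple graph $G$, drawn in a surface $\Sigma$, that meets each boundary component in a *ring*: a cycle, a single edge or a single vertex. Throughout, $n=|V(G)|$, $g$ is the Euler genus of $\Sigma$, $r$ is the number of rings, and $R$ is the number of ring vertices.

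For $c>0$, a non-null such graph is *$c$-hyperbolic* if it has the following property.

> **(H)** If a closed curve bounds an open disc $\Delta$ and meets $G$ only in vertices, $N$ times in all, then $\Delta$ contains either no vertex or at most $c(N-1)$ vertices.

As in [9], the curve need not be simple, and $N$ counts multiplicities. Put
$$d=\lceil 3(2c+1)\log_2(8c+4)\rceil .$$

A *$(k,l)$-sleeve* is a closed cylinder in $\Sigma$ that is divided into consecutive cylinders by disjoint cycles $C_0,\dots,C_t$ of $G$. Here $C_0$ and $C_t$ form its boundary, each $C_i$ has length at most $k$, and the closed cylinder between $C_{i-1}$ and $C_i$ contains at most $l$ vertices.

A *sleeve-decomposition with parameters $(k,l,m)$* is a family of $(k,l)$-sleeves, disjoint from each other and from the rings, whose interiors contain all but at most $m$ vertices. In the words of [9], $G$ is then obtained from a graph on at most $m$ vertices by adjoining sleeves.

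**Theorem 1.** *Let $G$ be $c$-hyperbolic, with $\Sigma$ connected. Put*
$$s=\max\{0,\,2(g+r)-3\},\qquad l=8(c+1)(5d+1),$$
$$m=2(c+1)\bigl(R+(8d+2)(2g+r)\bigr)+sl .$$
*Then $G$ has a sleeve-decomposition with parameters $(2d,l,m)$ and at most $s$ sleeves.*

### Previous work

The main theorem of Postle and Thomas on hyperbolic families [9, Theorem 6.29], which builds on Postle's thesis [6], assumes in addition that $G$ lies in a family of $c$-hyperbolic graphs closed under curve cutting (defined in Section 4). It gives parameters $(2d,l^*,m^*)$ and at most $s^*$ sleeves. Here $l^*=4(c+1)(10d+3)$, and with $w=2g+r-2$ the other two values are:

| Case | $m^*$ | $s^*$ |
|---|---|---|
| $g=0,\ r=1$ | $(c+1)R$ | $0$ |
| $g=0,\ r=2$ | $2(c+1)(R-4d)+2l^*$ | $1$ |
| $g\ge1$ or $r\ge3$ | $(c+1)\bigl(2R-8d+(312d+94)w+(44d+12)g\bigr)$ | $3w$ |

We recover these bounds at the end of Section 3. Later papers such as [7, 8] use the theory of [9] as an input. Dvořák and Postle [2] give short arguments for discs and cylinders. I know of no other proof of the structure theorem for general surfaces.

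### What is new

The contribution is the proof. It keeps one idea from [9]: compare the exponential growth of balls with (H) applied to the cut-open surface. It replaces the three pieces of machinery used there to carry this out.

1. **Flat separations and pinched discs** [9, Lemmas 6.9–6.11] are not needed. We only expand connected sets, and a single simple curve surrounds such a set.
2. **Optimal frames, their segments and their exchange properties** [9, Section 6.1] are not needed. In [9] the balls are placed along a shortest cut graph. We choose the balls first, as any maximal packing, and Euler's formula then supplies a short cut graph.
3. **The induction on $3g+r$**, with its cases for separating, one-sided, two-sided and boundary-parallel cycles, is not needed. We cut once, along a maximal family of short cycles.

As by-products, Theorem 1 does not assume closure under curve cutting, and its bound on the number of sleeves is smaller.

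The individual tools are familiar. Maximal packings of balls are used in this way in systolic geometry [1], and Lemma 3 is a form of the tree–cotree decomposition [3]. Growth by a factor $1+1/c$ per layer appears in [2]. Maximal families of short cycles are used in [9] for cylinders, and the final step imitates the thick–thin decomposition of hyperbolic surfaces.

Sections 4 and 5 prove the other two results that [9] calls main theorems, its Theorems 7.11 and 3.8. No result of [9] is used anywhere.

## 2. Preliminaries

A connected surface has Euler characteristic $\chi=2-g-r$. We use three further standard facts (see [4, 5]).

* **(T1)** A null-homotopic simple closed curve bounds a disc.
* **(T2)** If $\Sigma$ is cut along disjoint simple closed curves, $p$ of which are one-sided, then the Euler genera of the pieces sum to at most $g-p$. In particular $p\le g$.
* **(T3)** A connected graph in the interior of a surface that has no essential cycle lies in a disc.

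For (T3), which is trivial on the sphere, contract a spanning tree to a point. Each remaining edge is a loop bounding a disc. Any two of these discs are nested or meet only in that point, so a regular neighborhood of their union is a disc.

No graph on the sphere is $c$-hyperbolic, because the outside of a small circle in a face violates (H).

Put $\lambda=1+1/c$. We need two numerical facts:
$$\lambda^{2c+1}>3,\qquad \lambda^d\ge 2(c+1)(8d+2). \tag{1}$$
The first is Bernoulli's inequality. For the second, let $x=8c+4>4$. Then $\lambda^d\ge 27^{\log_2x}\ge x^4$, while $4(c+1)\le x$ and $4d+1\le 3x^2+5\le x^3$.

## 3. Proof of Theorem 1

In this section $G$ is $c$-hyperbolic and $\Sigma$ is connected. We write $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$.

### Balls are large

**Lemma 2.**

(i) *Let $A\neq\emptyset$ induce a connected subgraph, and let $H$ consist of $A\cup N(A)$ and all edges with an end in $A$. If $H$ contains no ring vertex and no essential cycle, then $|A|\le c(|N(A)|-1)$.*

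(ii) *If a ball of radius $j$ in $G$ contains no ring vertex and no essential cycle of length at most $2j$, then it has at least $\lambda^j$ vertices.*

*Proof.* (i) By (T3), $H$ lies in a disc, so we may regard it as a plane graph. Follow its outer boundary walk by a curve that runs just outside $H$, but touches each vertex of $N(A)$ that the walk visits. Every edge of $G$ with an end in $A$ belongs to $H$, so the curve meets $G$ only in those vertices.

No vertex of $N(A)$ is a cutvertex of $H$, because $A$ is connected and dominates $H$. Hence each is visited at most once. The curve is therefore simple, meets $G$ at most $|N(A)|$ times, and encloses $A$. Apply (H).

(ii) Let $B_i$ be the concentric ball of radius $i$, and take $A=B_i$ with $i<j$. The fundamental cycles of a breadth-first tree of $H$ from the center have length at most $2i+2\le 2j$. They are null-homotopic, and hence so is every cycle of $H$. By (i), $|B_{i+1}|\ge\lambda|B_i|$. ∎

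### Covering takes many balls

Add edges to $G$, allowing loops and parallel edges, until the graph contains $\partial\Sigma$ and every face is an open disc. Call the result $G^+$. It is connected, and $\partial\Sigma$ consists of $R$ of its vertices and $R$ of its edges.

**Lemma 3.** *Let $X$ be a set of non-ring vertices such that every vertex is within distance $\rho$ in $G^+$ of $X$ or of a ring. Then*
$$n\le (c+1)\bigl(R+(4\rho+2)(|X|+g+r-1)\bigr).$$

*Proof.* Let $F$ be a spanning breadth-first forest of $G^+$ whose roots are the ring vertices and the vertices of $X$. It has depth at most $\rho$. The graph $F\cup\partial\Sigma$ has $n-|X|$ edges. It does not separate $\Sigma$, since each tree of $F$ meets $\partial\Sigma$ in at most one point.

Starting from $G^+$, repeatedly delete an edge outside $F\cup\partial\Sigma$ that lies between two different faces. Faces remain discs. Since $F\cup\partial\Sigma$ does not separate, we end with a single face. By Euler's formula, $n+g+r-1$ edges remain, so exactly $h=|X|+g+r-1$ of them lie outside $F\cup\partial\Sigma$.

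Let $K$ consist of $\partial\Sigma$, these $h$ edges, and the paths in $F$ from their ends to the roots. It is non-null because $\Sigma$ is not the sphere. Passing to $K$ removes only pendant trees, so $K$ also has a single face, which is an open disc.

At most $(2\rho+1)h$ edges of $K$ lie outside $\partial\Sigma$, so the boundary walk of this face has length $N\le R+(4\rho+2)h$. Push the walk slightly into the face, keeping its vertices fixed, and apply (H). There are at most $N$ vertices on the curve and at most $cN$ others. ∎

### Graphs without necks are small

A *neck* is a two-sided essential cycle of length at most $2d$ that is disjoint from the rings.

**Lemma 4.** *If $G$ has no neck, then $n\le 2(c+1)\bigl(R+(8d+2)(2g+r)\bigr)$.*

*Proof.* Let $X$ be a maximal set of vertices whose distances in $G^+$ from each other and from the rings exceed $2d$. The balls of radius $d$ in $G$ around these vertices are disjoint and avoid the rings. By (T2), at most $g$ of them contain a one-sided cycle. By Lemma 2(ii), each of the others has at least $\lambda^d$ vertices. Hence $|X|\le g+n/\lambda^d$.

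By the maximality of $X$, Lemma 3 applies with $\rho=2d$. Together with (1) it gives
$$n\le (c+1)\bigl(R+(8d+2)(2g+r)\bigr)+n/2. \qquad ∎$$

### Cutting along necks

*Proof of Theorem 1.* Let $\mathcal N$ be a maximal family of disjoint necks. By Lemma 4 we may assume $\mathcal N\neq\emptyset$. Cut $\Sigma$ along all members of $\mathcal N$, and treat the new boundary cycles as rings.

Each piece is $c$-hyperbolic, because an open disc in a piece is an open disc in $\Sigma$. Moreover, no piece has a neck. Indeed, by maximality a neck of a piece would bound a disc in $\Sigma$. That disc contains no member of $\mathcal N$, so it lies in the piece, a contradiction. Thus Lemma 4 applies to every piece.

Call a piece a *link* if it is a cylinder and both its boundary components are new. By Lemma 4, a link has at most $2(c+1)(4d+2(8d+2))=l$ vertices.

Consider the multigraph with vertex set $\mathcal N$ in which each link joins its two boundary cycles. It has maximum degree at most two. If it contains a cycle, then the links of that cycle make up all of $\Sigma$, so $g=2$ and $r=0$. In this exceptional case, stop calling one of them a link.

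The components of the multigraph are now paths, say $t$ of them. The links of each path with at least one edge form a $(2d,l)$-sleeve. These sleeves are disjoint from each other and from the rings of $G$.

Call the pieces other than links *core pieces*. Let a core piece $P$ have Euler genus $g_P$, with $r_P$ old and $q_P\ge1$ new boundary components. Each of the $t$ paths has two free sides. With (T2), this gives
$$\sum q_P=2t,\qquad \sum r_P=r,\qquad \sum g_P\le g .$$

Every vertex outside the interiors of the sleeves lies in a core piece. By Lemma 4, the number of such vertices is at most
$$2(c+1)\bigl(R+2d\cdot 2t+(8d+2)(2g+r+2t)\bigr)=2(c+1)\bigl(R+(8d+2)(2g+r)\bigr)+tl .$$

It remains to show that $t\le 2(g+r)-3$. In the exceptional case both sides equal $1$. Otherwise, put $a_P=g_P+r_P$. If $a_P=0$ then $q_P\ge3$, because $P$ is neither a disc nor a link. So $2a_P+q_P\ge3$ for every core piece, which is equivalent to
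$$q_P\le 3(a_P+q_P-2)+a_P=-3\chi(P)+a_P .$$
Links have $\chi=0$, so summing gives $2t\le 3(g+r-2)+(g+r)$, as required. ∎

### The constants of Postle and Thomas

Clearly $l\le l^*$. We check the three rows of the table.

* If $g=0$ and $r=1$, then Lemma 3 with $X=\emptyset$ and $\rho=n$ gives $n\le(c+1)R$, so no sleeve is needed.
* If $g=0$ and $r=2$, then $s=1$ and $m=(c+1)(2R+72d+16)$, while $m^*=(c+1)(2R+72d+24)$.
* If $g\ge1$ or $r\ge3$, then $w\ge 0$ and $4g+r\ge3$, so $s\le 3w$. Hence $m\le(c+1)\bigl(2R+(136d+28)w+32d+8\bigr)$, and
$$\frac{m^*-m}{c+1}\ge(176d+66)w+(44d+12)g-(40d+8).$$
This is positive because $g\ge1$ or $w\ge1$.

This proves [9, Theorem 6.29] in full.

## 4. Strongly hyperbolic families

The deductions in this section and the next follow [9], with Lemma 2 supplying both logarithmic bounds.

A family $\mathcal F$ of $c$-hyperbolic graphs is *strongly hyperbolic*, with constants $c$ and $c_2\ge0$, if in each member every cylinder bounded by two disjoint cycles of length at most $2d$ contains at most $c_2$ vertices.

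The family is *closed under curve cutting* if it is preserved by the following operation: cut the surface along an essential simple closed curve disjoint from the graph, and cap the new boundary components with discs. Surfaces may now be disconnected. The *combinatorial genus* of an embedded graph is the Euler genus of the surface obtained by attaching a disc to each facial walk.

**Theorem 5** ([9, Theorem 7.11]). *Let $\mathcal F$ be strongly hyperbolic and closed under curve cutting, and let $G\in\mathcal F$. Put $\beta=702d(c+1)+6c_2$, and put $\rho_C=\lceil2\beta|V(C)|\rceil$ for each ring $C$. Then $n\le\beta(g+R)$. Moreover, either*

(a) *two distinct rings $C_1,C_2$ are at distance at most $\rho_{C_1}+\rho_{C_2}-1$,*

*or every component $G'$ of $G$ satisfies one of the following. Here $G'$ has $n'$ vertices, $R'$ ring vertices and combinatorial genus $g'$.*

(b) *$G'$ has no ring, and has a cycle essential in $\widehat\Sigma$ of length at most $\lceil2(2c+1)\log_2g+4d\rceil+2$.*

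(c) *$G'$ has exactly one ring $C$, all its vertices are at distance less than $\rho_C$ from $C$, and it has a cycle essential in $\widehat\Sigma$ of length at most $2\rho_C+|V(C)|/2$.*

(d) *$n'\le\beta(g'+R')$ and $0<R'<g'$.*

(e) *$G'$ has exactly one ring $C$ and lies in a disc in $\widehat\Sigma$, and all its vertices are at distance at most $(2c+1)\log_2|V(C)|$ from $C$.*

*Proof.* Each $(2d,l)$-sleeve has at most $c_2$ vertices. So if $\Sigma$ is connected, Theorem 1 and $r\le R$ give
$$n\le m+sc_2\le\bigl(138d(c+1)+2c_2\bigr)(g+R)<\beta(g+R). \tag{2}$$
Summing over the components of $\Sigma$ that meet $G$ proves the first assertion.

Suppose that (a) fails, and let $G'$ be a component of $G$. Take a regular neighborhood of the union of $G'$ and the boundary components it meets. Cap the new boundary curves with discs. The result is a surface $\Sigma'$ of Euler genus $g'\le g$.

This surface arises as a component after repeated curve cutting. (A null-homotopic curve disjoint from $G$ already bounds an empty disc, by (H).) So (2) and Section 3 apply to $G'$ in $\Sigma'$. Also, a cycle of $G'$ that bounds a disc in $\widehat\Sigma$ bounds one in $\widehat{\Sigma'}$, since the part of the neighborhood inside that disc is planar.

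*Case 1: $G'$ has no ring.* Then $g\ge g'\ge1$. If $G'$ has a neck in $\Sigma'$, then (b) holds. Otherwise put $j=2d+\lceil(2c+1)\log_2g\rceil$. Lemma 4 and (1) give $n'\le2\lambda^dg<\lambda^j$. By Lemma 2(ii), there is an essential cycle of length at most $2j$, and again (b) holds.

*Case 2: $G'$ has a ring.* If $R'<g'$, then (d) holds by (2). Otherwise (2) gives $n'<2\beta R'$.

For each ring $C$ of $G'$, let $B_C$ be the set of vertices at distance less than $\rho_C$ from $C$. These sets are disjoint because (a) fails, so some ring $C$ has $|B_C|<2\beta|V(C)|\le\rho_C$. One of the $\rho_C$ distance layers of $B_C$ is then empty. Hence $B_C=V(G')$, and $C$ is the only ring of $G'$.

Take a breadth-first forest of $G'$ rooted at $V(C)$. Each edge outside the forest and $C$ forms, with edges of the forest and a shortest path in $C$, a cycle of length at most $2\rho_C+|V(C)|/2$. If one of these cycles is essential in $\widehat\Sigma$, then (c) holds. Otherwise no cycle of $G'$ is essential in $\widehat\Sigma$, because $C$ is contractible there. By (T3), $G'$ then lies in a disc in $\widehat\Sigma$, and so $\Sigma'$ is a disc.

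Let $v$ be a vertex at distance $t\ge1$ from $C$. For $1\le i\le t$, consider the subgraph induced by the vertices at distance at least $i$ from $C$, and let $A_i$ be the vertex set of its component containing $v$. For $i\ge2$ we have $A_i\cup N(A_i)\subseteq A_{i-1}$, so Lemma 2(i) gives
$$|A_{i-1}|+c\ge\lambda(|A_i|+c).$$
Now $|A_t|+c\ge c\lambda$, while (H) applied along $\partial\Sigma'$ gives $|A_1|+c\le c|V(C)|$. Thus $\lambda^t\le|V(C)|$, and (e) follows from (1). ∎

Case 1 does not use $c_2$. It therefore also proves the logarithmic edge-width bound for hyperbolic families [9, Theorem 1.2].

## 5. The coloring theorem

A *canvas* is an embedded graph with rings $G$, together with a list assignment $L$, such that the union $G_0$ of the rings is $L$-colorable. For $G_0\subseteq H\subseteq G$ and an $L$-coloring $\phi$ of $G_0$, let $e(H,\phi)$ be the number of $L$-colorings of $H$ that extend $\phi$. Put
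$$\tau_{\epsilon,\alpha}(H)=2^{\epsilon(|V(H)|-\alpha(g+R))}.$$
Such a subgraph $H\ne G_0$ is called

* *critical* if for every $H'$ with $G_0\subseteq H'\subsetneq H$, some $\phi$ has $e(H',\phi)>0$ and $e(H,\phi)=0$;
* *$(\epsilon,\alpha)$-exponentially critical* if for every such $H'$, some $\phi$ has $e(H',\phi)\ge\tau_{\epsilon,\alpha}(H')$ and $e(H,\phi)<\tau_{\epsilon,\alpha}(H)$.

A family of canvases is *good* if two conditions hold. First, the critical subgraphs of its members form a strongly hyperbolic family closed under curve cutting. Second, for some $\epsilon>0$ and all $\alpha>0$, so do the $(\epsilon,\alpha)$-exponentially critical subgraphs, with constants independent of $\alpha$.

**Theorem 6** ([9, Theorem 3.8]). *For every good family there are $\gamma,a,\epsilon>0$ with the following property. Let $G$ be a canvas in the family, and let $M$ be the largest number of vertices in a ring. Then there is a graph $G'$ with $G_0\subseteq G'\subseteq G$ and $|V(G')|\le\gamma(g+R)$ such that every $L$-coloring of $G_0$ that extends to $G'$ has at least $2^{\epsilon(n-a(g+R))}$ extensions to $G$.*

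*Moreover, either two distinct rings $C_1,C_2$ are at distance at most $\gamma(|V(C_1)|+|V(C_2)|)$ in $G'$, or every component $G''$ of $G'$ satisfies one of the following.*

(i) *$G''$ has a cycle essential in $\widehat\Sigma$, of length at most $\gamma(\log g+1)$ if $G''$ has no ring, and at most $\gamma(g+M)$ otherwise.*

(ii) *$G''$ has exactly one ring $C$ and lies in a disc in $\widehat\Sigma$, and all its vertices are at distance at most $\gamma\log|V(C)|$ from $C$.*

*Proof.* Take $\epsilon$ from the definition of a good family. Let $a$ be the constant $\beta$ of Theorem 5 for the exponentially critical subgraphs; it does not depend on $\alpha$.

Suppose that $\phi$ extends to $G$ but $e(G,\phi)<\tau_{\epsilon,a}(G)$. Choose a minimal subgraph $H\supseteq G_0$ with $e(H,\phi)<\tau_{\epsilon,a}(H)$. Since $e(H,\phi)\ge1$, we have $|V(H)|>a(g+R)$. In particular $H\neq G_0$, so $H$ is $(\epsilon,a)$-exponentially critical. This contradicts Theorem 5. Hence every coloring of $G_0$ that extends to $G$ has the required number of extensions.

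Now let $G'\supseteq G_0$ be a minimal subgraph such that every coloring of $G_0$ that extends to $G'$ also extends to $G$. If $G'=G_0$, then it has $R$ vertices and every component satisfies (ii). Otherwise $G'$ is critical, and we apply Theorem 5 to it.

For large enough $\gamma$, this gives the bound on $|V(G')|$. Outcome (a) gives two close rings, outcomes (b) and (c) give (i), and outcome (e) gives (ii). In outcome (d), the component has at most $2\beta g$ vertices and does not lie in a disc. By (T3) it has a cycle essential in $\widehat\Sigma$, so (i) holds. ∎

To apply Theorem 6 to a particular coloring problem, one must verify that the family is good. For 5-lists, for 4-lists with girth four, and for 3-lists with girth five, this is [9, Theorem 3.6]. That verification rests on disc and cylinder theorems from other papers. It is independent of the three theorems above and is not reproved here.
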